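\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\nT}{\mathbb T}
\newcommand{\nR}{\mathbb R}
\newcommand{\nC}{\mathbb C}
\newcommand{\nZ}{\mathbb Z}
\newcommand{\nN}{\mathbb N}
\newcommand{\nA}{\mathbb A}
\newcommand{\nK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tdet}{\operatorname{det}_{\nT}}

\title{Tropical Hopf manifolds and fully resonant germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

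\begin{document}

\begin{abstract}
Ruggiero and Shaw asked when a tropical germ lifts to an automorphism of a tropical modification. Their monomialization theorem treats tropicalizations of global automorphisms and may use infinitely many modifications. We show that the global hypothesis always holds for a suitable representative of the germ. For contracting germs of any dimension, we then prove that finitely many modifications suffice, compatibly with one orbit, if and only if explicit resonance relations of Poincar\'e--Dulac type hold. The condition on an orbit is not needed in dimension $2$, nor when the linear part is triangular or generic. We also show that non-regular modifications cannot be avoided.
\end{abstract}

\maketitle

\section*{Introduction}

A primary Hopf manifold is the orbit space of a contracting automorphism of $(\nC^d,0)$ with its fixed point removed. By the Poincar\'e--Dulac theorem, it is governed by the resonances among the eigenvalues of the automorphism. This paper concerns the tropical counterpart of the passage from germs to Hopf manifolds, introduced by Ruggiero and Shaw \cite{RS}.

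Let $\nT=\nR\cup\{\infty\}$ with min-plus conventions. A contracting automorphism of $\nT^n$ is a permutation of the coordinates composed with a translation, such that some power is the translation by a positive vector. A tropical Hopf data consists of a modification $\pi:X\subset\nT^n\to\nT^d$ and a contracting automorphism $F$ preserving $X$. The associated Hopf manifold is $(X\setminus\{\infty\})/\langle F\rangle$. We allow $X$ to be singular. If it is the tropicalization of an embedding of $\nA^d$, the data is called virtually regular in \cite{RS}.

The tropicalization $f:(\nT^d,\infty)\to(\nT^d,\infty)$ of an invertible analytic germ is called \emph{weakly non-degenerate}. Such an $f$ is seldom invertible. The dynamical monomialization problem asks for a modification $\pi:X\to\nT^d$ and an automorphism $F$ of $X$ such that
\begin{equation}\label{eq:lift}
\pi\circ F=f\circ\pi\quad\text{on the strict transform $\St(\pi)$, near $\infty$.}
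\end{equation}
There are two general monomialization theorems in \cite{RS}. The first is local and uses different modifications at the source and at the target. The second gives an automorphism of a possibly infinite tower of modifications, provided that $f$ is the tropicalization of a \emph{global} automorphism of $\nA^d$. It is observed in \cite[\S3.5]{RS} that every weakly non-degenerate germ has such a representative when $d=2$.

Our first result removes this hypothesis in all dimensions. We use the term \emph{weak modification} for a class of projections which contains the modifications of \cite{RS} and the tropicalizations of graphs of polynomial maps, see Definition \ref{def:weak}.

\begin{introthm}\label{thm:global}
Every weakly non-degenerate germ $f:(\nT^d,\infty)\to(\nT^d,\infty)$ is the germ of $g=\Trop(\Phi)$ for some tame polynomial automorphism $\Phi$ of $\nA^d$.

Moreover, there are weak modifications $\mu^{(n)}:W^{(n)}\to\nT^d$, $n\geq0$, with the following properties. Each $W^{(n)}$ is the tropicalization of an embedding of $\nA^d$ and is a coordinate projection of $W^{(n+1)}$. The inverse limit $\mu:W\to\nT^d$ has an automorphism $h$, given by a permutation of the coordinates, such that $\mu\circ h^k=g^k\circ\mu$ on $\St(\mu)$ for all $k\geq0$.
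\end{introthm}

To obtain a compact Hopf manifold, one needs finitely many modifications. A \emph{finite dynamical monomialization} of $f$ is a weak modification $\pi:X\subset\nT^n\to\nT^d$ together with a contracting automorphism $F$ of $\nT^n$ satisfying $F(X)=X$ and \eqref{eq:lift}. It \emph{lifts an orbit} if there is a point $q\in X\cap\nR^n$ with $\pi(F^k(q))=f^k(\pi(q))$ for all $k\geq0$.

The germs for which one step of the procedure of \cite{RS} already gives a Hopf data are listed in \cite[\S3.4]{RS} for $d=2$. In higher dimensions, explicit necessary conditions are given there. We allow any finite number of steps and obtain an explicit criterion in every dimension.

Let $A$ be the linear part of $f$, viewed as a weighted directed graph. We call $f$ \emph{fully resonant} if there is $w\in\nR_{>0}^d$ such that
\begin{itemize}
\item[(R1)] $\langle\alpha,w\rangle=w_i$ for every monomial $c+\langle\alpha,x\rangle$ of the germ $f_i$;
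\item[(R2)] the matrix $(A_{ij}-w_i)$ has no cycle of negative weight, and its tropical determinant is $0$.
\end{itemize}
The $w_i$ are then the tropical eigenvalues of $A$, and (R1) is the tropical form of the Poincar\'e--Dulac relations. We call $A$ \emph{untied} if each strongly connected component contains a cycle of least mean weight which is disjoint from the other such cycles of that component. Triangular matrices are untied, and so are matrices whose finite entries are generic.

\begin{introthm}\label{thm:finite}
For a contracting weakly non-degenerate germ $f:(\nT^d,\infty)\to(\nT^d,\infty)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $f$ is fully resonant;
\item $f$ has a finite dynamical monomialization which lifts an orbit;
\item for every $N\geq1$, it has one as in \emph{(b)} for which $\pi$ is a composition of regular and rational modifications, $X$ is the tropicalization of an embedding of $\nA^d$, and $\pi\circ F^k=f^k\circ\pi$ on $\St(\pi)$ for $0\leq k\leq N$.
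\end{enumerate}
If $f$ is linear, then $X$ in \emph{(c)} can be taken to be a tropical linear space. If $d=2$ or $A$ is untied, the words ``which lifts an orbit'' can be deleted from \emph{(b)}.
\end{introthm}

These words cannot be deleted in general, see Example \ref{ex:fast}. Already for $d=2$, the theorem produces Hopf data for germs outside the list of \cite{RS}, see Example \ref{ex:four}. The main step of the proof is a closing lemma. We construct a long sequence of lifts of a tropical matrix whose product is the identity, and which is generic along every sufficiently short arc. The associated tropical linear space has a cyclic symmetry, although the linear space itself need not have one.

The two general theorems of \cite{RS} are stated with regular modifications. Our last result shows that this class has to be enlarged.

\begin{introthm}\label{thm:regular}
Let $f_i(x)=1+(x_i\wedge x_{i+1})$ for $i\in\nZ/3$. There are no regular modifications $\pi:X\to\nT^3$ and $\eta:Y\to\nT^3$ with a tropical isomorphism $F:X\to Y$ near $\infty$ such that $\eta\circ F=f\circ\pi$ on $\St(\pi)$. Nor does $f$ lift to an automorphism of an inverse limit of regular modifications.
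\end{introthm}

The difficulty is that the inverse of a generic lift of $f$ need not be generic among the maps with its tropicalization. We do not use the monomialization theorems of \cite{RS}. For non-linear $f$, we do not know whether the tower of Theorem \ref{thm:global} can always be chosen to factor into regular and rational modifications. Nor do we know whether $X$ in Theorem \ref{thm:finite} can always be chosen non-singular.

The need for non-regular modifications in the construction of matroidal fans was discovered by Shaw \cite{Shaw}, see also \cite{Mun}. Modifications arising from non-generic graphs are used in \cite{CM}. The first part of Theorem \ref{thm:global} is reminiscent of Anick's approximation theorem \cite{Anick}. However, a finite jet does not in general determine a tropical germ.

\medskip

Section \ref{sec:basics} collects what we need on modifications and germs. Theorems \ref{thm:global} and \ref{thm:regular} are proved in Section \ref{sec:mono}. Section \ref{sec:hopf} contains the closing lemma and the proof of Theorem \ref{thm:finite}.

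\section{Basics}\label{sec:basics}

\subsection{Tropical varieties and divisors}

We write $x\wedge y=\min\{x,y\}$. Inequalities between points are understood coordinatewise. A tropical polynomial is a finite minimum of monomials $c+\langle\alpha,x\rangle$ with $\alpha\in\nN^n$. Morphisms are maps whose coordinates are monomials.

Let $\nK=\nC((t^\nR))$ be the field of Hahn series, with valuation $\nu$ and Henselian valuation ring $\cO$. The tropicalization of $\sum a_\alpha\mathbf x^\alpha$ is the function $\bigwedge(\nu(a_\alpha)+\langle\alpha,x\rangle)$. Tropicalization turns products into sums.

A tropical variety in $\nT^n$ is the closure of a pure-dimensional, balanced, finite rational polyhedral complex in $\nR^n$ with positive weights. Intersections are computed in $\nR^n$. For a continuous piecewise integer affine function $\varphi$ on a cycle $V$, we denote its divisor by $\varphi\cdot V$. The sign is chosen so that tropical polynomials have effective divisors on tropical varieties. We use the following standard facts.
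\begin{itemize}
\item We have $\varphi\cdot\psi\cdot V=\psi\cdot\varphi\cdot V$, and the projection formula holds for integer affine maps \cite{AR}.
\item If $\varphi$ is a tropical polynomial, then $\varphi\cdot V$ is the stable intersection of $V$ with the hypersurface of $\varphi$, see \cite[\S2]{Shaw}.
\item For subvarieties $\mathbf V_1,\mathbf V_2$ of a torus, the stable intersection of their tropicalizations is $\Trop(\mathbf V_1\cap c\mathbf V_2)$, where $c$ has valuation $0$ and generic residue, see \cite{OP} and \cite[Theorem 3.6.1]{MS}.
\end{itemize}

\subsection{Tropical modifications}

Let $V\subset\nT^n$ be a tropical variety. Call $\varphi$ \emph{admissible} if $\varphi\cdot V$ is effective and $\varphi$ is bounded below on $V\cap(p+\nR^n_{\geq0})$ for every $p\in\nR^n$. The second condition excludes poles along the boundary.

The \emph{elementary modification} along $\varphi$ is the projection
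$$
(u\wedge\varphi)\cdot(V\times\nR)\longrightarrow V,
$$
where $u$ is the new coordinate \cite{Mik,Shaw}. Its source is the graph of $\varphi$ together with the upward vertical rays over the divisor of $\varphi$. It is \emph{regular} if $\varphi$ is a tropical polynomial, and \emph{rational} otherwise. A (regular) \emph{modification} is a composition of (regular) elementary ones.

\begin{defi}\label{def:weak}
Let $X\subset\nT^n$ be a tropical variety of dimension $d$ whose projection $\pi$ to the first $d$ coordinates has degree one. We call $\pi$ a \emph{weak modification} if there is a tropical polynomial map $\sigma:\nT^d\to\nT^n$ such that every $q\in X\cap\nR^n$ satisfies
\begin{equation}\label{eq:weak}
q\geq\sigma(\pi(q)),\qquad q_j=\sigma_j(\pi(q))\ \text{ if $\sigma_j$ is affine near $\pi(q)$.}
\end{equation}
\end{defi}

The fiber over a general point $x$ is then $\{\sigma(x)\}$. Hence $\sigma$ is a section of $\pi$, and we set $\St(\pi)=\sigma(\nT^d)$.

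\begin{lem}\label{lem:weak}
The following are weak modifications of $\nT^d$:
\begin{enumerate}[(a)]
\item the tropicalization of the graph of non-zero polynomials $\mathbf P_j$ on $\nA^d$, with $\sigma_j=\Trop(\mathbf P_j)$;
\item any modification, with $\sigma$ the composition of the graph sections.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), \eqref{eq:weak} is the ultrametric inequality. The degree is one by the Sturmfels--Tevelev formula, see \cite{BPR}.

In case (b) the degree is clearly one. We prove the following claim by induction on the number of steps, and then apply it to the coordinate functions. \emph{If $\varphi$ is admissible on $X$, then $P=\varphi\circ\sigma$ is a tropical polynomial and $\varphi\geq P\circ\pi$, with equality over the open set $U$ where $P$ is locally affine.}

On $\nR^d$, an admissible function is concave with non-negative slopes, so the claim holds. Let $\delta:X\to X'$ be the last elementary step, with graph section $\iota$ and divisor $D$. The function $\varphi$ is concave on each vertical facet. It is therefore concave and bounded below on every vertical ray, hence non-decreasing there. So $\varphi\geq\psi\circ\delta$, where $\psi=\varphi\circ\iota$.

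Let $\tau$ be a face of codimension one in a sufficiently fine subdivision of $X'$. Let $a_\tau\geq0$ be the initial slope of $\varphi$ on the rays above $\tau$, if there are any. The definition of divisors gives the following relation between weights:
$$
m_{\psi\cdot X'}(\tau)=m_{\varphi\cdot X}(\iota(\tau))+m_D(\tau)\,a_\tau .
$$
Thus $\psi$ is admissible, and the induction hypothesis gives the inequality. Over $U$, the function $\psi$ is locally affine. The slopes $a_\tau$ therefore vanish there, so $\varphi$ is constant on the vertical rays and equality holds.
\end{proof}

\subsection{Tropical linear spaces}

Let $\Lambda$ be a linear subspace of a coordinate space over $\nK$, contained in no coordinate hyperplane, and let $L=\Trop(\Lambda)$. Forgetting a coordinate which is a linear combination of the others on $\Lambda$ is an elementary modification. This is proved for matroidal fans in \cite[\S2.4]{Shaw}, and $L$ is locally a matroidal fan \cite{Spe}. The function of this modification is the lowest point of the fiber. It is the maximum of the tropicalized expressions of the forgotten coordinate in bases formed by the other coordinates.

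Consequently, the projection of $L$ to any set of coordinates forming a basis of $\Lambda^*$ is a modification. We denote its section by $\sigma_L$. These modifications can be pulled back along monomials.

\begin{lem}\label{lem:pullback}
Suppose that the coordinates $z_e$, $e\in B\sqcup Q$, form a basis of $\Lambda^*$. Let $Z\subset\nT^n$ be a tropical variety and let $m_a$, $a\in Q$, be monomials on $\nT^n$. Set
$$
X=\prod_{a\in Q}(z_a\wedge m_a)\cdot(Z\times L).
$$
Then $X\to Z\times\nT^B$ is a modification, with section $(q,z_B)\mapsto\big(q,\sigma_L(z_B,m(q))\big)$. If $Z$ is the tropicalization of a polynomial graph over $\nA^{d'}$, then $X$ is the tropicalization of a polynomial graph over $\nA^{d'}\times\nA^B$.
\end{lem}

\begin{proof}
Starting from $L_0=\nT^{B\sqcup Q}$, write $L$ as a tower $L_j=(u_j\wedge\varphi_j)\cdot(L_{j-1}\times\nR)$. Define $X_j$ like $X$, with $L_j$ in place of $L$. Then $X_0$ is the graph of $m$ over $Z\times\nT^B$. By commutativity,
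$$
X_j=(u_j\wedge\varphi_j)\cdot(X_{j-1}\times\nR),\qquad
\varphi_j\cdot X_{j-1}=\prod_{a\in Q}(z_a\wedge m_a)\cdot\big(Z\times(\varphi_j\cdot L_{j-1})\big).
$$
The last cycle is effective, so $\varphi_j$ is admissible on $X_{j-1}$. This proves the first assertion.

If $Z=\Trop(\mathbf Z)$, then $X$ is the tropicalization of the subvariety of $\mathbf Z\times\Lambda$ defined by $\mathbf z_a=\mathbf m_a$, where the $\mathbf m_a$ are generic monomials lifting the $m_a$. This subvariety is a polynomial graph over $\mathbf Z\times\nA^B$.
\end{proof}

\subsection{Tropical germs}

A tropical germ $f:(\nT^d,\infty)\to(\nT^d,\infty)$ is a tropical polynomial map without constant terms, taken up to equality near $\infty$. Convergent series give the same germs \cite[\S3.1]{RS}. The \emph{monomials of the germ} $f_i$ are the affine functions which agree with $f_i$ on a non-empty open subset of every neighborhood of $\infty$. We identify $f$ with the polynomial map formed by these monomials.

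The linear part $A$ has as its entry $A_{ij}$ the coefficient of $x_j$ in $f_i$. Its graph has an edge $i\to j$ of weight $A_{ij}$ whenever $A_{ij}<\infty$. Cycles are always simple, and loops count as cycles. By \cite[\S3.2]{RS}, $f$ is weakly non-degenerate if and only if
$$
\tdet A=\bigwedge_{\theta\in S_d}\sum_iA_{i\theta(i)}<\infty .
$$
It is contracting if and only if its tropical eigenvalues are positive, that is, if and only if all cycles have positive weight.

Suppose that (R1) holds. Then $f(x+\lambda w)=f(x)+\lambda w$ for $\lambda\in\nR$. Partition the indices into \emph{blocks} according to the value of $w_i$, which we call the weight of $x_i$. The matrix $A$ is block diagonal, and the non-linear monomials of $f_i$ involve only variables of weight less than $w_i$.

If (R2) also holds, then every index lies on a cycle of weight $0$ for $(A_{ij}-w_i)$. Hence $w_i$ is the least mean weight of a cycle of $A$ in the strongly connected component of $i$. In particular, there is only one candidate for $w$.

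\begin{lem}\label{lem:potential}
Suppose that \emph{(R1)} holds and that the linear part of $G=f-w$ has no cycle of negative weight. Then $G(p)\geq p$ for some $p\in\nR^d$.
\end{lem}

\begin{proof}
Let $p_i$ be the least weight, for the linear part $(G_{ij})$ of $G$, of a possibly empty walk starting at $i$. Then $G_{ij}+p_j\geq p_i$. Now go through the blocks in order of increasing weight, and subtract a large constant from $p$ on each block. This preserves the linear inequalities and makes every non-linear monomial of $G_i$ at least $p_i$ at $p$.
\end{proof}

\section{Monomialization of weakly non-degenerate germs}\label{sec:mono}

\subsection{Germs and global automorphisms}

We begin with an example in which the variables depend on one another cyclically.

\begin{ex}
Let $f=(x_1\wedge2x_2,\ x_2\wedge2x_3,\ x_3\wedge2x_1)$, and set
$$
\mathbf y_1=\mathbf x_1+\mathbf x_2^2,\qquad \mathbf y_2=\mathbf x_2+\mathbf x_3^2,\qquad \mathbf y_3=\mathbf x_3+(\mathbf y_1-\mathbf y_2^2)^2 .
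$$
This is a tame automorphism. The difference $\mathbf y_3-(\mathbf x_3+\mathbf x_1^2)$ is divisible by $\mathbf x_3^2$, so the tropicalization has germ $f$.
\end{ex}

The general case is a non-linear Gaussian elimination. It follows the pattern of the classical factorization of a local diffeomorphism into primitive maps \cite[Theorem 10.7]{Rudin}.

\begin{prop}\label{prop:tame}
Every weakly non-degenerate germ $f$ is the germ of $\Trop(\Phi)$, where $\Phi$ is the composition of a permutation of the coordinates and $d$ elementary automorphisms of $\nA^d$ fixing the origin.
\end{prop}

\begin{proof}
After permuting the variables, we may assume that all $A_{ii}$ are finite. Choose a generic polynomial lift $\mathbf f$ of $f$. The leading principal minors of its linear part are then non-zero. Let $\mathfrak m=(\mathbf x_1,\dots,\mathbf x_d)$. We construct polynomials $\mathbf y_1,\dots,\mathbf y_d$ in turn, so that
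$$
\mathbf y_i-\mathbf f_i\in\mathbf x_i\mathfrak m\qquad\text{and}\qquad \nK[\mathbf y_1,\dots,\mathbf y_i,\mathbf x_{i+1},\dots,\mathbf x_d]=\nK[\mathbf x].
$$
In the coordinates given by step $i-1$, write
$$
\mathbf f_i=\mathbf Q(\mathbf y_1,\dots,\mathbf y_{i-1},\mathbf x_{i+1},\dots,\mathbf x_d)+\mathbf x_i\mathbf R,
$$
and set $\mathbf y_i=\mathbf Q+\mathbf R(0)\,\mathbf x_i$. The first requirement holds. If $\mathbf R(0)$ were zero, then at the origin $d\mathbf f_i$ would be a combination of $d\mathbf f_1,\dots,d\mathbf f_{i-1},d\mathbf x_{i+1},\dots,d\mathbf x_d$, and the $i$-th leading minor would vanish. So replacing $\mathbf x_i$ by $\mathbf y_i$ is an elementary automorphism.

The polynomials $\mathbf y_i$ and $\mathbf f_i$ differ only in monomials belonging to $\mathbf x_i\mathfrak m$. Near $\infty$, the tropicalization of such a monomial is at least $A_{ii}+x_i$. Hence $\Phi=(\mathbf y_1,\dots,\mathbf y_d)$ has tropical germ $f$.
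\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $\Phi$ from Proposition \ref{prop:tame}. Adjoin to $\nK$ independent variables $\tau_{n,i}$, for $n\in\nZ$ and $1\leq i\leq d$, with the Gauss valuation. Let $\Phi^{(n)}=\tau_n\Phi$, where the product is coordinatewise. Define automorphisms $\Psi^{(n)}$, $n\in\nZ$, by
$$
\Psi^{(0)}=\mathrm{id},\qquad\Psi^{(n+1)}=\Phi^{(n)}\circ\Psi^{(n)}.
$$
For a finite interval $I\subset\nZ$, let $W_I\subset(\nT^d)^I$ be the tropicalization of
$$
\big\{(\mathbf x^{(n)})_{n\in I}\ \big|\ \mathbf x^{(n+1)}=\Phi^{(n)}(\mathbf x^{(n)})\text{ whenever }n,n+1\in I\big\}.
$$
This variety is the image of $\nA^d$ under $(\Psi^{(n)})_{n\in I}$. Hence $W_J$ projects onto $W_I$ when $I\subset J$. By Lemma \ref{lem:weak}, the projection of $W^{(n)}=W_{[-n,n]}$ to $x^{(0)}$ is a weak modification. The components of its section are the maps $\Trop(\Psi^{(k)})$.

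The field automorphism $\tau_n\mapsto\tau_{n+1}$ preserves the valuation. Therefore $W_I$ and $W_{I+1}$ coincide after relabeling, and the shift $h$ is an automorphism of $W=\varprojlim W_I$.

It remains to show that $\Trop(\Psi^{(k)})=g^k$ for $k\geq0$. This is clear for $k\leq1$. For $k\geq1$, write $\Psi^{(k)}=\tau_{k-1}\Theta$, where $\Theta$ does not involve $\tau_{k-1}$. If $\Phi_i=\sum a_\alpha\mathbf x^\alpha$, then
$$
\Psi^{(k+1)}_i=\tau_{k,i}\sum_\alpha a_\alpha\tau_{k-1}^\alpha\Theta^\alpha .
$$
Distinct terms carry distinct monomials in $\tau_{k-1}$, so no cancellation occurs. Thus $\Trop(\Psi^{(k+1)})=g\circ\Trop(\Psi^{(k)})$.
\end{proof}

\begin{rmk}
The two projections of $W_{\{0,1\}}$ give a non-dynamical monomialization defined over all of $\nT^d$. If $f$ is linear, then so is $\Phi$. The $W_I$ are then tropical linear spaces, and all maps of the tower are modifications.
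\end{rmk}

\subsection{Regular modifications}

The linear part of a generic regular modification is described by an acyclic network. We show that the inverse of the map of Theorem \ref{thm:regular} has no such description.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Suppose that $X$, $Y$ and $F$ exist. Let $x$ and $y$ be the coordinates of the bases of $X$ and $Y$. Then the $y_i$ are monomials on $X$, the $x_i$ are monomials on $Y$, and near $\infty$ the pair $(x,y)$ takes the same values on both spaces. An automorphism $h$ of an inverse limit $\mu$ leads to the same situation, since $\mu\circ h$ and $\mu\circ h^{-1}$ involve finitely many coordinates. By \eqref{eq:weak} applied to $X$, these values satisfy
\begin{equation}\label{eq:cyclic}
y_i\geq1+(x_i\wedge x_{i+1}),\quad\text{with equality if }x_i\neq x_{i+1}.
\end{equation}

Since $\eta$ is regular, $Y$ is the tropicalization of an iterated graph
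$$
\mathbf u_j=\mathbf P_j(\mathbf y,\mathbf u_1,\dots,\mathbf u_{j-1}),
$$
in which the coefficients of the $\mathbf P_j$ are algebraically independent over $\nK$. We append generic lifts $\mathbf x_1,\mathbf x_2,\mathbf x_3$ of the three monomials to the list of the $\mathbf u_j$. They vanish at $\mathbf y=0$. Let $M$ be the Jacobian matrix of $\mathbf x(\mathbf y)$ at $0$.

By \eqref{eq:cyclic}, $\min\nu(\mathbf y)\geq\min\nu(\mathbf x(\mathbf y))$ near $0$, so $M$ is invertible. On the plane $\mathbf y_i=0$ we have $\nu(\mathbf x_i)=\nu(\mathbf x_{i+1})$ near $0$. Hence $d\mathbf x_i$ and $d\mathbf x_{i+1}$ have the same kernel on this plane. It follows that $d\mathbf y_i=a_i\,d\mathbf x_i+b_i\,d\mathbf x_{i+1}$ with $a_ib_i\neq0$. Consequently all entries of $M$ are non-zero, and the minor of $M$ with rows $i,i+1$ and columns $i+1,i+2$ vanishes.

Form a directed graph whose vertices are the functions $\mathbf y_i$ and $\mathbf u_j$ which vanish at $0$. Join $\mathbf u_j$ to an earlier vertex when the corresponding partial derivative of $\mathbf P_j$ is non-zero at $\mathbf y=0$, and use this derivative as the weight of the edge. The graph is acyclic.

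If $\mathbf u_j(0)=0$, then every monomial of $\mathbf P_j$ vanishes at $\mathbf y=0$, by independence of the coefficients. Such a monomial contributes to at most one partial derivative, and this derivative is taken with respect to a vertex. Hence the edge weights are algebraically independent. By the chain rule, $M_{ij}$ is the sum over the paths from $\mathbf x_i$ to $\mathbf y_j$ of the products of their weights. By Lindstr\"om's lemma \cite{Lin}, a minor of $M$ is non-zero if and only if its rows can be joined to its columns by vertex-disjoint paths.

By Menger's theorem, some vertex $v_i$ meets every path from $\{\mathbf x_i,\mathbf x_{i+1}\}$ to $\{\mathbf y_{i+1},\mathbf y_{i+2}\}$. Since $\det M\neq0$, there are three disjoint paths from the $\mathbf x_i$ to the $\mathbf y_i$. The path $\Pi_i$ ending at $\mathbf y_i$ must start at $\mathbf x_i$ or $\mathbf x_{i+1}$. This leaves two matchings, which are exchanged by the symmetry $(\mathbf x_i,\mathbf y_i)\mapsto(\mathbf x_{-i},\mathbf y_{-i-1})$. So we may assume that $\Pi_i$ starts at $\mathbf x_i$. Then $v_i\in\Pi_{i+1}$.

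Take a path from $\mathbf x_i$ to $\mathbf y_{i+1}$. It contains the two distinct vertices $v_{i-1}$ and $v_i$. If it reached $v_i$ first, we could continue from there along $\Pi_{i+1}$ and avoid $v_{i-1}$, which is impossible. So there is a non-trivial path from $v_{i-1}$ to $v_i$ for each $i\in\nZ/3$. This contradicts acyclicity.
\end{proof}

\section{Tropical Hopf data and fully resonant germs}\label{sec:hopf}

\subsection{From Hopf data to germs}

Let $(X,F)$ be a finite dynamical monomialization of a weakly non-degenerate germ $f$. Choose $s\geq1$ so that $F^s$ is a translation, by $sv$ say, with $v\in\nR^n_{>0}$. Set
$$
w=\pi(v),\qquad \rho=F-v,\qquad G=f-w .
$$

\begin{lem}\label{lem:homog}
The germ $f$ satisfies \emph{(R1)} for $w$. The map $\rho$ preserves $X$ and the coordinatewise order, and $\rho^s=\mathrm{id}$. Moreover, $\pi\circ\rho\circ\sigma=G$, and for $q\in X\cap\nR^n$ we have
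\begin{equation}\label{eq:step}
\pi(\rho(q))\geq G(\pi(q)).
\end{equation}
Equality holds in the $i$-th coordinate if a single monomial of $G_i$ attains the minimum at $\pi(q)$.
\end{lem}

\begin{proof}
As in \cite[\S2.3]{RS}, a finite polyhedral complex invariant under translation by $sv$ is invariant under translation by $\nR v$. Since $F$ commutes with $F^s$, its linear part fixes $v$. The first assertions on $\rho$ follow.

General fibers of $\pi$ are single points, so $\sigma(x+\lambda w)=\sigma(x)+\lambda v$. Thus the tropical polynomial map $\pi\circ F\circ\sigma$ commutes with the translations by $\nR w$. Each affine piece of its $i$-th component therefore has weight $w_i$, and occurs in every neighborhood of $\infty$. By \eqref{eq:lift}, this map is $f$. The remaining assertions follow from \eqref{eq:weak}.
\end{proof}

We obtain the condition on the determinant from a local intersection number. The comparison below is the usual argument for the monotonicity of mixed volumes.

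\begin{prop}\label{prop:det}
If the linear part of $G$ has no cycle of negative weight, then $f$ is fully resonant.
\end{prop}

\begin{proof}
By Lemma \ref{lem:potential}, there is $p$ with $G(p)\geq p$. For $q=\sigma(p)$, the inequality \eqref{eq:weak} and the monotonicity of $\sigma$ give
$$
\rho(q)\geq\sigma(G(p))\geq q.
$$
Hence $q\leq\rho(q)\leq\dots\leq\rho^s(q)=q$. So $\rho(q)=q$ and $G(p)=p$. After a translation, we may assume that $q=0$. All coefficients of $G$ are then non-negative. Let $G_i^0$ be the minimum of the monomials of $G_i$ with coefficient $0$.

Let $\Sigma$ be the tropical fan which coincides with $X$ near $0$. Consider the linear maps $x=\pi$ and $y=\pi\circ\rho$ on $\Sigma$. Since $\sigma$ is a section through $0$, we have $x(\Sigma)=\nR^d$. Since $\rho$ preserves $\Sigma$, we also have $y(\Sigma)=\nR^d$. By the projection formula,
$$
\deg\Big(\prod_{i=1}^d(0\wedge y_i)\cdot\Sigma\Big)>0 .
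$$
By \eqref{eq:step}, $0\wedge y_i\geq0\wedge G_i^0(x)$ on $\Sigma$. Let $C$ be an effective one-dimensional fan, with primitive ray generators $u$ and weights $m_u$. For a positively homogeneous function $\varphi$ we have $\deg(\varphi\cdot C)=-\sum m_u\varphi(u)$. The product of $\Sigma$ with any $d-1$ of our functions is such a fan, and it is contained in $\Sigma$. Replacing the factors one at a time, we get
\begin{equation}\label{eq:positive}
\deg\Big(\prod_{i=1}^d\big(0\wedge G_i^0(x)\big)\cdot\Sigma\Big)>0 .
\end{equation}

Suppose that the linear part of $G$ has positive tropical determinant. By Hall's theorem, some block contains sets $I$ and $J$ with $|J|<|I|$ such that all zero entries in the rows $I$ lie in the columns $J$. Add all indices of smaller weight to both $I$ and $J$. The $|I|$ functions $G_i^0$, $i\in I$, now depend only on the $|J|$ variables $x_j$, $j\in J$. So $\prod_{i\in I}(0\wedge G_i^0)\cdot\nR^d=0$. By the projection formula, this contradicts \eqref{eq:positive}. Hence (R2) holds.
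\end{proof}

\begin{lem}\label{lem:cycles}
If $(X,F)$ lifts an orbit, or if $A$ is untied, then the linear part of $G$ has no cycle of negative weight.
\end{lem}

\begin{proof}
If the orbit of $q$ lifts that of $x=\pi(q)$, then $G^k(x)=\pi(\rho^k(q))$ is periodic in $k$. A cycle through $i$ of length $l$ and weight $b$ gives $G^{kl}(x)_i\leq x_i+kb$ for all $k$. Hence $b\geq0$.

Now let $A$ be untied. Since $w$ is constant on each strongly connected component, the linear part of $G$ is also untied. Suppose that the least mean weight $\lambda$ of some component is negative. Let $\gamma$ be a cycle of that component with mean $\lambda$ which is disjoint from the other such cycles. Follow $\gamma$ backwards to get a walk $\dots\to i_2\to i_1\to i_0$, and let $b_k$ be the weight of its last $k$ edges.

Every other walk of length $k$ from $i_k$ to $i_0$ has weight greater than $b_k$. Otherwise, closing it up along $\gamma$ would give a closed walk of mean at most $\lambda$. This closed walk decomposes into cycles of mean $\lambda$. The cycle containing its first edge outside $\gamma$ would meet $\gamma$, which is excluded.

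Let $\kappa=s|\gamma|$. Define $x^0$ by $x^0_{i_0}=0$ and $x^0_j=M$ for $j\neq i_0$, where $M$ is large. Set $x^k=\pi(\rho^k(\sigma(x^0)))$, so that $x^k\geq G^k(x^0)$ by \eqref{eq:step}. Let $k\leq\kappa$ and $w_j\leq w_{i_0}$. By (R1), the number $G^k(x^0)_j$ is either the weight of a walk of length $k$ from $j$ to $i_0$, or at least $M-O(1)$. Only the second case occurs when $w_j<w_{i_0}$.

We show by induction that $x^k_{i_k}=b_k$ for $k\leq\kappa$. At $x^k$, the linear monomial of $G_{i_{k+1}}$ in the variable $x_{i_k}$ has value $b_{k+1}$. By the previous two paragraphs, all its other monomials are larger. The equality case of \eqref{eq:step} gives $x^{k+1}_{i_{k+1}}=b_{k+1}$. In particular $x^\kappa_{i_0}=\kappa\lambda<0$. This is impossible, since $x^\kappa=x^0$.
\end{proof}

\subsection{A closing lemma}

We turn to the construction of Hopf data. The next example shows that the permutation part of $F$ should be allowed to have order greater than two.

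\begin{ex}\label{ex:four}
Let $f(x_1,x_2)=\big((2+x_1)\wedge(1+x_2),\ 1+x_1\big)$. Let $X\subset\nT^4$ be the tropical plane with coordinates $z_0,\dots,z_3$ and Pl\"ucker coordinates
$$
\omega_{02}=\omega_{13}=1,\qquad \omega_{01}=\omega_{12}=\omega_{23}=\omega_{03}=0 .
$$
It is invariant under $F(z)=(z_1+1,z_2+1,z_3+1,z_0+1)$. Take $\pi(z)=(z_1,z_0)$. On the strict transform we have $z_2=z_0\wedge(1+z_1)$, so \eqref{eq:lift} holds. The divisors of $f$ and of its formal inverse are different. Thus the criterion by divisors in \cite[\S3.4]{RS} applies only to the one-step procedure.
\end{ex}

Below, a tropical matrix is identified with the tropical linear map that it defines.

\begin{prop}\label{prop:closing}
Let $E$ be a finite set, let $N\geq1$, and let $G\in\nT^{E\times E}$ have non-negative entries and $\tdet G=0$. Then there are $s>N$ and matrices $M_k\in\mathrm{GL}_E(\cO)$, $k\in\nZ/s$, with $M_0=1$, such that
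$$
L=\Trop\big\{(M_k\mathbf x)_{k\in\nZ/s}\ \big|\ \mathbf x\in\nK^E\big\}\subset(\nT^E)^{\nZ/s}
$$
has the following properties:
\begin{enumerate}[(a)]
\item $L$ is invariant under the shift $S$ given by $(Sz)_k=z_{k+1}$;
\item the section of the projection to $z_0$ satisfies $\sigma_L(0)=0$ and $\sigma_L(x)_k=G^k(x)$ for $0\leq k\leq N$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a group containing the products of lifts.}
Choose a permutation $\theta$ with $G_{i\theta(i)}=0$ for all $i$. Let $r$ be its order, and let $P$ be the permutation matrix with $P_{i\theta(i)}=1$. Set
$$
G'_{ij}=\min_kG_{\theta^k(i),\,\theta^{k+1}(j)}.
$$
Let $H_{ij}$ be the least $G'$-weight of a walk from $i$ to $j$, so that $H_{ii}=0$. Then
$$
\cA=\{M\in\nK^{E\times E}\mid\nu(M_{ij})\geq H_{ij}\}
$$
is an $\cO$-algebra normalized by $P$. It is a free $\cO$-module, with one basis element for each finite $H_{ij}$. Let $\Gamma$ be the group of units of $\cA\otimes_\cO\nC$. It is a connected algebraic group, open in this vector space.

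Let $J$ be the set of positions of the finite entries of $G$. For $c\in\cO^J$, let $T(c)$ be the matrix with entries $t^{G_{ij}}c_{ij}$ on $J$ and zero elsewhere. Then $T(c)P^{-1}\in\cA$. Let $\cU\subset\nC^J$ be the dense open set where $\det T(c)$ is a unit.

If $r$ divides $l$, the product $T(c_{l-1})\cdots T(c_0)$ defines a polynomial map over $\cO$ with values in $\cA$. By the Cayley--Hamilton theorem, an element of $\cA$ with unit determinant is invertible in $\cA$. So this map reduces to a morphism
$$
\phi_l:\cU^l\longrightarrow\Gamma .
$$

\emph{Step 2: $\phi_l$ is dominant for some $l$.}
Write $e_{ij}(a)$ for the elementary matrix with entry $a$ in the position $(i,j)$, $i\neq j$. The set $T(\cU)$ contains $DP$ for every invertible complex diagonal matrix $D$. It also contains $e_{ij}(c\,t^{G_{i\theta(j)}})P$ for $c\in\nC$, whenever the exponent is finite. Multiply these on the left by $P^k$ and on the right by $P^{r-1-k}$. We see that every $D$ and every $e_{ij}(c\,t^{G'_{ij}})$ is a product of $r$ elements of $T(\cU)$.

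For distinct $i,j,k$ we have $[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab)$. Applying this along a shortest path, we write each $e_{ij}(c\,t^{H_{ij}})$ as a product of a bounded number of the preceding matrices. Products can be lengthened using $P^r=1$. Hence, for some multiple $l$ of $r$, the image of $\phi_l$ contains the reductions of all the products
$$
D\prod_{i\neq j,\ H_{ij}<\infty}e_{ij}(c_{ij}t^{H_{ij}}),
$$
taken in a fixed order. By the inverse function theorem, these fill a neighborhood of $1$ in $\Gamma$.

\emph{Step 3: a closed sequence which is generic along arcs.}
Let $U\subset\cU^l$ be the dense open set where $\phi_l$ is a submersion. Its image $\Omega$ is a dense Zariski open subset of $\Gamma$, so $\Omega\cdot\Omega=\Gamma$. Choose $s=bl$ with
$$
s\geq2l|E|\qquad\text{and}\qquad s\geq N+2l .
$$
As $b\geq2$, there is a point $\bar c=(\bar c_k)_{k\in\nZ/s}\in U^b$ with $\phi_s(\bar c)=1$. Near $\bar c$, the set $Y=\phi_s^{-1}(1)$ is a complex manifold.

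Call an arc $\{a,a+1,\dots,a+s-2l\}\subset\nZ/s$ a \emph{window}, and call $c_a,\dots,c_{a+s-2l-1}$ its \emph{steps}. The remaining $2l$ consecutive steps contain one of the $b$ groups of $l$ steps which make up $U^b$. The map $\phi_s$ is a submersion with respect to the variables of that group alone. Hence, near $\bar c$, the projection of $Y$ to the steps of any window is an open map.

To each window attach the matrix obtained by stacking the products $T(c_{k-1})\cdots T(c_a)$, for $k$ in the window. The product is the identity for $k=a$. The maximal minors of this matrix are polynomials in the steps. If the residues of the steps avoid a proper algebraic subset, then the valuation of each minor is the least valuation of its coefficients. We then call the window \emph{generic}.

There are finitely many windows, and the projections are open. So we may move $\bar c$ within $Y\cap U^b$ to make all windows generic. By Hensel's lemma, $\bar c$ lifts to $(c_k)\in(\cO^J)^s$ with
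$$
T(c_{s-1})\cdots T(c_0)=1 .
$$
Set $M_k=T(c_{k-1})\cdots T(c_0)$. This matrix depends only on $k$ modulo $s$.

\emph{Step 4: the symmetry.}
The space $L$ is determined by the valuations $\omega(I)$ of the maximal minors of the stacked matrix $(M_k)_k$. Here $I\subset\nZ/s\times E$ has $|E|$ elements. Such a set occupies at most $|E|$ positions of $\nZ/s$, so two cyclically consecutive occupied positions are at least $2l$ steps apart. Hence $I$ lies in a window, starting at $a$ say.

Since $\det M_a$ is a unit, $\omega(I)$ can be computed from the matrix attached to this window. By genericity, it depends only on the position of $I$ relative to $a$. The shift of $I$ has the same position in the window starting at $a+1$. So $\omega$ is invariant under the shift, which proves (a).

We have $\sigma_L(x)_{k,i}=\bigwedge_j(\nu((M_k)_{ij})+x_j)$. Since $M_k\in\mathrm{GL}_E(\cO)$, this gives $\sigma_L(0)=0$. For $1\leq k\leq N$, the entries of $M_k$ are, up to sign, maximal minors of the window starting at $0$. Each entry is a sum over walks of length $k$, and distinct walks give distinct monomials in the steps. Its valuation is therefore the corresponding entry of the tropical power $G^k$. This proves (b).
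\end{proof}

\subsection{General case}

For a non-linear germ we close up one block at a time. The non-linear monomials of a block, together with their images under the symmetry already constructed, are treated as additional linear variables.

\begin{prop}\label{prop:construction}
Let $f$ be fully resonant, and suppose that $G=f-w$ has non-negative coefficients. For every $N\geq1$, there are a modification $\pi:X\subset\nT^n\to\nT^d$, a permutation $\rho$ of the coordinates, and $v\in\nR^n_{>0}$ such that:
\begin{enumerate}[(a)]
\item $X$ is invariant under $\rho$ and under translation by $\nR v$, with $\rho(v)=v$ and $\pi(v)=w$;
\item $\sigma(0)=0$ and $\pi\circ\rho^k\circ\sigma=G^k$ for $0\leq k\leq N$;
\item $X$ is the tropicalization of a polynomial graph over $\nA^d$, and is a tropical linear space if $f$ is linear.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the number of blocks, starting from a point when $d=0$. Let $B$ be the block of largest weight $\lambda$, and write $x=(x',x_B)$. The components of $G$ outside $B$ form a map $G'$ in the variables $x'$. Let $Z,\pi',\sigma',\rho',v'$ be given by the induction hypothesis for $G'$, and let $s'$ be the order of $\rho'$. For $i\in B$, write
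$$
G_i(x)=\bigwedge_{j\in B}(G_{ij}+x_j)\wedge\bigwedge_{\alpha\in\Delta}\big(c_{i\alpha}+\langle\alpha,x'\rangle\big),
$$
where $c_{i\alpha}\in[0,\infty]$ and $\Delta$ is a finite set of exponents of weight $\lambda$.

Set $Q=\Delta\times\nZ/s'$, and define monomials on $Z$ by
$$
m_{(\alpha,l)}(q)=\langle\alpha,\pi'(\rho'^{\,l}(q))\rangle .
$$
Let $\widehat G$ be the matrix indexed by $E=B\sqcup Q$ with entries
$$
\widehat G_{ij}=G_{ij},\qquad \widehat G_{i,(\alpha,0)}=c_{i\alpha},\qquad \widehat G_{(\alpha,l),(\alpha,l+1)}=0\qquad(i,j\in B),
$$
and all other entries infinite. Its entries are non-negative, and its tropical determinant is $0$ by (R2). Let $L$ and $S$ be given by Proposition \ref{prop:closing} for $\widehat G$. Set
$$
X=\prod_{a\in Q}(z_{0,a}\wedge m_a)\cdot(Z\times L),\qquad \pi(q,z)=(\pi'(q),z_{0,B}).
$$
By Lemma \ref{lem:pullback}, $\pi$ is a modification and $X$ is the tropicalization of a polynomial graph. If $f$ is linear, then $Q$ is empty and $X=Z\times L$. This proves (c).

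Set $\rho=(\rho',S)$ and $v=(v',\lambda,\dots,\lambda)$. Both $\rho$ and the translations by $\nR v$ preserve $Z\times L$. Such a translation changes each function $z_{0,a}\wedge m_a$ by a constant, so it preserves $X$.

The row $(\alpha,l)$ of $\widehat G$ has a single finite entry. By \eqref{eq:weak}, we therefore have $z_{1,(\alpha,l)}=z_{0,(\alpha,l+1)}$ on all of $L$. Hence, on $Z\times L$,
$$
\big(z_{0,(\alpha,l)}\wedge m_{(\alpha,l)}\big)\circ\rho=z_{0,(\alpha,l+1)}\wedge m_{(\alpha,l+1)} .
$$
So $\rho$ permutes the functions which cut out $X$. By commutativity it preserves $X$, and (a) follows.

By Lemma \ref{lem:pullback}, $\sigma(x)=(\sigma'(x'),z)$ with $z=\sigma_L(x_B,m(\sigma'(x')))$. In particular $\sigma(0)=0$. For $k<N$ we have $z_{k+1}=\widehat G(z_k)$. The rows indexed by $Q$ give
$$
z_{k,(\alpha,0)}=m_{(\alpha,k)}(\sigma'(x'))=\langle\alpha,G'^{\,k}(x')\rangle\qquad(0\leq k\leq N).
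$$
The rows indexed by $B$ then give $z_{k+1,i}=G_i(G'^{\,k}(x'),z_{k,B})$. Thus $\pi(\rho^k(\sigma(x)))=G^k(x)$ for $k\leq N$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Assume (a). By Lemma \ref{lem:potential}, we may conjugate $f$ by a translation so that $G=f-w$ has non-negative coefficients. This does not affect (R1) or (R2), and (R2) now gives $G(0)=0$.

Apply Proposition \ref{prop:construction} and set $F=\rho+v$. This is a contracting automorphism preserving $X$, and
$$
\pi\circ F^k\circ\sigma=G^k+kw=f^k\qquad(0\leq k\leq N).
$$
Moreover, $\pi(F^k(0))=kw=f^k(0)$ for all $k\geq0$, so an orbit lifts. This proves (c), together with the assertion on linear germs.

By Lemma \ref{lem:weak}, (c) implies (b). By Lemma \ref{lem:cycles} and Proposition \ref{prop:det}, (b) implies (a), and no orbit needs to lift if $A$ is untied.

Finally, suppose that $d=2$, that $A$ is not untied, and that $f$ has a finite dynamical monomialization. Then the graph of $A$ is strongly connected, and its cycle of length two has the least mean weight $\lambda>0$. By Lemma \ref{lem:homog}, (R1) holds for some positive vector. The two entries of this vector must be equal, so $f$ is linear. Hence (R1) and (R2) hold for $(\lambda,\lambda)$.
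\end{proof}

\subsection{Dimensions $2$ and $3$}

In dimension $2$ we obtain a complete list.

\begin{cor}
A contracting weakly non-degenerate germ $f:(\nT^2,\infty)\to(\nT^2,\infty)$ has a finite dynamical monomialization if and only if one of the following holds, up to exchanging the coordinates:
\begin{enumerate}[(a)]
\item $f$ is a translation;
\item $f=\big(a+x_1,\ (b+mx_1)\wedge(ma+x_2)\big)$ with $m\geq2$;
\item $f$ is linear and $A_{11}=A_{22}$;
\item $f$ is linear and $A_{12}+A_{21}\leq2(A_{11}\wedge A_{22})$.
\end{enumerate}
\end{cor}

\begin{proof}
If $w_1<w_2$, then (R1) and (R2) amount to (a) or (b). If $w_1=w_2$, they say that $f$ is linear and that $\tdet A$ is twice the least mean weight of a cycle. This amounts to (c) or (d).
\end{proof}

Cases (a), (b) and (c) are those found in \cite[\S3.4]{RS}, and case (d) is new. We end by showing that in dimension $3$ the condition on an orbit cannot be dropped for all germs.

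\begin{ex}\label{ex:fast}
The contracting weakly non-degenerate germ
$$
f(x)=\big(1+(x_1\wedge x_2),\ 1+(x_1\wedge x_2),\ x_1\wedge(2+x_3)\big)
$$
is not fully resonant. Indeed, the only candidate is $w=(1,1,2)$, and $x_1$ is a monomial of $f_3$. However, $f$ is the tropicalization of
$$
M=\begin{pmatrix}t&t&0\\ t^3-t&-t&0\\ 1&0&\sqrt{-1}\,t^2\end{pmatrix},
$$
whose eigenvalues are $t^2$, $-t^2$ and $\sqrt{-1}\,t^2$. Hence $(t^{-2}M)^4=1$. Let $X\subset\nT^{12}$ be the tropicalization of the image of $\mathbf x\mapsto\big((t^{-2}M)^k\mathbf x\big)_{k\in\nZ/4}$. Let $F$ be the shift followed by the translation by $(2,\dots,2)$. Then $(X,F)$ is a finite dynamical monomialization of $f$. Because of the cancellations in $M^2$, the map $F$ contracts faster than $f$, and no orbit lifts.
\end{ex}

\begin{thebibliography}{Mun18}

\bibitem[AR10]{AR} L. Allermann and J. Rau, \emph{First steps in tropical intersection theory}, Math. Z. 264 (2010), 633--670.

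\bibitem[Ani83]{Anick} D. J. Anick, \emph{Limits of tame automorphisms of $k[x_1,\dots,x_N]$}, J. Algebra 82 (1983), 459--468.

\bibitem[BPR16]{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. 3 (2016), 63--105.

\bibitem[CM14]{CM} M. A. Cueto and H. Markwig, \emph{How to repair tropicalizations of plane curves using modifications}, arXiv:1409.7430.

\bibitem[Lin73]{Lin} B. Lindstr\"om, \emph{On the vector representations of induced matroids}, Bull. London Math. Soc. 5 (1973), 85--90.

\bibitem[MS15]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem[Mik06]{Mik} G. Mikhalkin, \emph{Tropical geometry and its applications}, Proceedings of the International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 827--852.

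\bibitem[Mun18]{Mun} J. Mundinger, \emph{The image of a tropical linear space}, arXiv:1808.02150.

\bibitem[OP13]{OP} B. Osserman and S. Payne, \emph{Lifting tropical intersections}, Doc. Math. 18 (2013), 121--175.

\bibitem[Rud76]{Rudin} W. Rudin, \emph{Principles of mathematical analysis}, third edition, McGraw--Hill, 1976.

\bibitem[RS15]{RS} M. Ruggiero and K. Shaw, \emph{Tropical Hopf manifolds and contracting germs}, arXiv:1509.03787. All references are to the arXiv version.

\bibitem[Sha13]{Shaw} K. Shaw, \emph{A tropical intersection product in matroidal fans}, SIAM J. Discrete Math. 27 (2013), 459--491.

\bibitem[Spe08]{Spe} D. Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. 22 (2008), 1527--1558.

\end{thebibliography}

\end{document}
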